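\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dc}{\mathscr{D}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Existence and Finiteness\\ of Attracting Currents in $\Pb^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

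\begin{document}
\maketitle

\begin{abstract}
Taflin proved that an attracting set of a holomorphic endomorphism of $\Pb^k$ carries a finite, non-empty set of attracting currents of maximal bidimension, and that for a suitable iterate they attract without Ces\`aro means. We give a short proof. The currents are found as the maximal extreme points of an ordered compact convex set, and they are counted by the pigeonhole principle. The argument also gives the asymptotic behavior of every continuous positive closed form of the relevant bidegree supported in the trapping region.
\end{abstract}

\section{Introduction}
Let $f$ be a holomorphic endomorphism of $\Pb^k$ of algebraic degree $d\geq2$. A \emph{trapping region} is a non-empty open set $U$ with $f(\overline U)\subset U$. Its \emph{attracting set} is $A=\bigcap_{n\geq0}f^n(U)$ and its \emph{basin} is $\bigcup_{n\geq0}f^{-n}(U)$. Attracting sets in the projective plane were studied by Forn{\ae}ss and Weickert \cite{FW}. Dinh \cite{Di} showed that, when $U$ is a fiberwise star-shaped neighborhood of a linear subspace, the normalized images of positive closed forms supported in $U$ converge to a current on $A$. Taflin \cite{T1} removed all geometric hypotheses, and deduced strong restrictions on quasi-attractors and on chain recurrence classes \cite{T1,T2}. The purpose of this paper is to simplify the proof of his two main theorems.

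We need some notation to state them. Let $\omega$ be the Fubini--Study form, with $\int\omega^k=1$. The mass of a positive $(l,l)$-current $S$ is $\langle S,\omega^{k-l}\rangle$, and $\Cc_l(E)$ stands for the positive closed $(l,l)$-currents of mass $1$ with support in $E$. Following Daurat \cite{Da}, $A$ has \emph{dimension} $s$ if $\Cc_{k-s}(A)\neq\varnothing$ and $\Cc_{k-s-1}(A)=\varnothing$. Throughout the paper,
$$p:=k-s\qquad\text{and}\qquad\Lambda:=d^{-s}f_*.$$
The operator $\Lambda$ preserves $\Cc_p(\Pb^k)$. A current $\tau$ is \emph{attractive} on a trapping region $D$ if $\tau\in\Cc_p(D)$ and
$$\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\Lambda^nR=\tau\qquad\text{for every continuous form }R\in\Cc_p(D).$$
It is an \emph{attracting current} if such a region exists. For an iterate $f^e$, one replaces $\Lambda$ by $\Lambda^e$. The next two statements are Theorems 1.2 and 1.3 of \cite{T1}.

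\begin{theorem}[Taflin]\label{th-existence}
If $U$ is a trapping region whose attracting set has dimension $s$, then some current in $\Cc_p(U)$ is attractive on a trapping region $D\subset U$.
\end{theorem}

\begin{theorem}[Taflin]\label{th-finite}
Let $A$ be an attracting set of dimension $s$. Then $\Cc_p(A)$ contains only finitely many attracting currents. Furthermore, there is $n_0\geq1$ with the following property. If $\tau\in\Cc_p(A)$ is attractive for $f^{n_0}$ on a trapping region $D$ of $f^{n_0}$, then $\Lambda^{nn_0}R\to\tau$ for every continuous form $R\in\Cc_p(D)$.
\end{theorem}

In \cite{T1}, the regions $D$ are required to have dimension $s$. This is automatic in Theorem \ref{th-existence}, and we shall not need it in Theorem \ref{th-finite}. Both theorems come out of the proof of the following description of the dynamics in the whole of $U$, which we have not found in the literature. Here $T$ is the Green current of $f$.

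\begin{theorem}\label{th-global}
Let $A$ be an attracting set of dimension $s$ with trapping region $U$. There are an integer $n_0\geq1$, trapping regions $V_1,\ldots,V_m\subset U$ for $f^{n_0}$, and distinct currents $\tau_i\in\Cc_p(A\cap V_i)$, permuted by $\Lambda$ and fixed by $\Lambda^{n_0}$, such that every continuous form $R\in\Cc_p(U)$ satisfies
$$\lim_{n\to\infty}\Lambda^{nn_0}R=\sum_{i=1}^mc_i(R)\,\tau_i,\qquad c_i(R):=\int_{B_i}R\wedge T^s,\qquad\sum_{i=1}^mc_i(R)=1.$$
Here $B_i$ is the basin of $V_i$ for $f^{n_0}$.
\end{theorem}

The only earlier proof of Theorems \ref{th-existence} and \ref{th-finite} known to us is the original one. It builds a decreasing sequence of trapping regions and proves that it stabilizes. Finiteness then rests on a continuity method in the size of pseudo-orbits, which uses sequences of structural disks and Hartogs' lemma \cite[Lemma 3.27]{T1}. The Ces\`aro means are removed by a further argument involving arithmetic progressions \cite[Section 3.5]{T1}.

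We use none of these steps. We order currents by testing them against forms $\phi$ with $\ddc\phi\geq0$ on $U$, and we consider the maximal extreme points, called \emph{peaks}, of the set of currents having an infinite past in $U$. A peak attracts all forms dominated by a regularization of its past, and a fixed finite list of forms bounds all regularized currents from below. Hence the peaks are finite in number and $\Lambda$ permutes them. This gives existence, periodicity and convergence without means at the same time. It remains to see that no attracting current has been missed. This follows from a second observation: the restriction of $T^s$ to a basin is closed in $U$, so it can itself be used as a test form after smoothing.

Several ingredients are borrowed. The test forms, the set $\Dc$ below and the idea of combining maximality with domination come from Dinh \cite{Di} and Dinh--Sibony \cite{DS1}. Our order is an analogue of the comparison of currents by their super-potentials in \cite{DS2}. From \cite{T1} we take the vanishing of $T^{s+1}$ on $U$, the selection of a current by repeated maximization, the use of small automorphisms to produce trapping regions, and the idea of the last step in the proof of Theorem \ref{th-finite}. Extremality in $\Dc$, which is our starting point, is obtained in \cite{T2} as a consequence of \cite{T1}. The counting argument is modeled on Doeblin's condition for Markov chains. We prove everything we use, apart from textbook facts on currents. The ergodic applications of \cite{T1} are not revisited.

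Section \ref{sec-prelim} collects facts on regularization and on Green currents. The three theorems are proved in Section \ref{sec-dyn}. Section \ref{sec-final} contains a topological consequence and a question.

\section{Preliminaries on currents in $\Pb^k$}\label{sec-prelim}
We refer to \cite{De,DS3} for background. As in \cite{T1}, positive means strongly positive. A form is \emph{strictly positive} at a point if its value lies in the interior of the positive cone; this is the case for $\omega^l$. Currents carry the weak topology, for which $\Cc_l(K)$ is compact and metrizable when $K$ is compact.

\subsection{Regularization by automorphisms}
Let $W$ be an open ball centered at the identity and relatively compact in a holomorphic chart of $G:=\mathrm{Aut}(\Pb^k)$. Let $\rho$ be a smooth probability measure on $G$, radial in this chart, whose density is positive on $W$ and zero elsewhere. Define an operator on currents, and its transpose, by
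$$PS:=\int\sigma_*S\,\dd\rho(\sigma),\qquad P^*S:=\int\sigma^*S\,\dd\rho(\sigma).$$
For $E\subset\Pb^k$, the set $W\cdot E:=\bigcup_{\sigma\in W}\sigma(E)$ is open and contains $\overline E$. The next lemma is well known, see \cite{Di,DS2} and \cite[Section 2.2]{T1}.

\begin{lemma}\label{le-reg}
The operators $P$ and $P^*$ have smooth kernels. In particular, $P$ is continuous from $\Cc_l(\Pb^k)$ to the smooth forms in $\Cc_l(\Pb^k)$ with the uniform norm. Moreover, for $S\in\Cc_l(\Pb^k)$:
\begin{itemize}
\item[(1)] $PS$ is strictly positive on $W\cdot\supp S$ and is zero at all other points;
\item[(2)] $\langle S,\phi\rangle\leq\langle PS,\phi\rangle$ for every smooth real $(k-l,k-l)$-form $\phi$ such that $\ddc\phi\geq0$ on $W\cdot\supp S$.
\end{itemize}
\end{lemma}
\begin{proof}
The map $(\sigma,y)\mapsto(y,\sigma(y))$ is a submersion with connected fibers $G_{y,x}=\{\sigma\mid\sigma(y)=x\}$. Disintegrating $\rho$ with respect to the volume form $\omega^k$ in $x$ gives smooth measures $\rho_{y,x}$ on $G_{y,x}$. They depend smoothly on $(y,x)$, and their densities are positive exactly on $W\cap G_{y,x}$. Write $S=\xi\nu$, where $\nu$ is the trace measure and $\xi$ is a field of non-zero positive $(k-l,k-l)$-vectors. Identifying forms with fields of vectors by means of $\omega^k$, we have
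$$PS(x)=\int\Big(\int_{G_{y,x}}\sigma_*\xi(y)\,\dd\rho_{y,x}(\sigma)\Big)\dd\nu(y).$$
This exhibits the smooth kernel and shows that $PS(x)=0$ if $x\notin W\cdot\supp S$. Automorphisms preserve positivity, closedness and cohomology classes, so $PS\in\Cc_l(\Pb^k)$.

Now let $x\in W\cdot\supp S$, and let $v$ be a non-zero element of the dual of the positive cone at $x$. The function $\sigma\mapsto\langle\sigma_*\xi(y),v\rangle$ is non-negative and real analytic on $G_{y,x}$. It is not identically zero, because the average of $\sigma_*\xi(y)$ over the isometries in $G_{y,x}$ is a positive multiple of $\omega^l(x)$. So it is positive almost everywhere. Since $\rho_{y,x}\neq0$ for $y$ in an open set which meets $\supp\nu$, we get $\langle PS(x),v\rangle>0$. This proves (1).

For (2), put $u(\sigma):=\langle S,\sigma^*\phi\rangle$. Given a holomorphic disk $t\mapsto\sigma_t$ in $W$, let $H(t,x):=\sigma_t(x)$ and let $\pi_1,\pi_2$ be the projections to $t$ and $x$. As $S$ is closed,
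$$\ddc_t\,u(\sigma_t)=(\pi_1)_*(\pi_2^*S\wedge H^*\ddc\phi)\geq0.$$
Thus $u$ is plurisubharmonic on $W$, and (2) is the submean value inequality.
\end{proof}

If an open set $O$ contains $\supp S$, then for $W$ small enough $PS$ is a smooth form in $\Cc_l(O)$. We call it a \emph{regularization of $S$ in $O$}. Apart from this use of auxiliary small balls, $W$ will be fixed.

\begin{lemma}\label{le-list}
There are non-zero smooth positive closed $(p,p)$-forms $\Xi_1,\ldots,\Xi_M$ such that each $S\in\Cc_p(\Pb^k)$ satisfies $PS\geq\Xi_j$ for some $j$.
\end{lemma}
\begin{proof}
Given $S_0$, let $\Xi$ be a small positive multiple of a regularization of $S_0$ in $W\cdot\supp S_0$. Then $PS_0-\Xi$ is strictly positive on the compact set $\supp\Xi$. By continuity, $PS\geq\Xi$ for all $S$ near $S_0$. Finitely many such neighborhoods cover $\Cc_p(\Pb^k)$.
\end{proof}

\subsection{Green currents and basins}
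We use the following classical facts, see \cite[Section 1.2]{DS3} and \cite[Chapter III]{De}. The Green current is a positive closed current $T=\omega+\ddc g$ with $g$ continuous. Its powers satisfy
$$T^l=\lim_{n\to\infty}d^{-ln}(f^n)^*\omega^l,\qquad f^*T^l=d^lT^l,$$
and they give no mass to proper analytic sets. For $S\in\Cc_p(\Pb^k)$, the product
$$\mu_S:=S\wedge T^s$$
is a probability measure on $\supp S$, and it is the usual product when $S$ is a continuous form. The map $S\mapsto\mu_S$ is affine and continuous, and $f_*\mu_S=\mu_{\Lambda S}$.

The first lemma below is a case of \cite[Proposition 4.7]{Di}, whose method goes back to \cite{BS}.

\begin{lemma}\label{le-cut}
Let $\Xi$ be a continuous positive $(k-l,k-l)$-form, not necessarily closed. Then the mass of $d^{-ln}(f^n)_*\Xi$ tends to $\langle T^l,\Xi\rangle$, and all limit values of this sequence of currents are closed.
\end{lemma}
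\begin{proof}
The mass equals $\int\Xi\wedge d^{-ln}(f^n)^*\omega^l$, whence the first claim. For the second, we may assume $l\geq1$. The squared $L^2$ norm of $\bigwedge^jDf^n$ is comparable to $\int(f^n)^*\omega^j\wedge\omega^{k-j}=d^{jn}$. By the Cauchy--Schwarz inequality, the pull-back by $f^n$ of a fixed smooth $(a,b)$-form therefore has $L^1$ norm $O(d^{(a+b)n/2})$. If $\beta$ is a smooth form of bidegree $(l,l-1)$ or $(l-1,l)$ and $\Xi$ is smooth, then
$$d^{-ln}\int\Xi\wedge(f^n)^*\dd\beta=\pm d^{-ln}\int\dd\Xi\wedge(f^n)^*\beta=O(d^{-n/2}).$$
By the case $a=b=l$, the left side is $O(\|\Xi\|_\infty)$ uniformly in $n$. So it also tends to $0$ when $\Xi$ is only continuous.
\end{proof}

The second lemma will replace the continuity method of \cite{T1}. The bound \eqref{eq-bound} in its proof is known, see \cite{dT}, \cite[Section 2]{Di} and, for related estimates, \cite{Du}.

\begin{lemma}\label{le-closed}
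Let $B$ be the basin of a trapping region $V$ and let $0\leq s<k$. Then $\one_BT^s$ is closed on $\Pb^k\setminus\supp T^{s+1}$.
\end{lemma}
\begin{proof}
Take a smooth function $0\leq\chi\leq1$ with compact support in $V$ and equal to $1$ near $f(\overline V)$. The functions $\chi_n:=\chi\circ f^n$ converge pointwise to $\one_B$, so it suffices to show that $\dd\chi_n\wedge T^s\to0$ on each compact set $K$ disjoint from $\supp T^{s+1}$. The form $\dd\chi_n$ vanishes outside $E_n:=f^{-n}(V\setminus f(V))$, and $i\partial\chi_n\wedge\overline\partial\chi_n\leq C(f^n)^*\omega$. By the Cauchy--Schwarz inequality, the mass of $\dd\chi_n\wedge T^s$ on $K$ is at most a constant times
$$\Big(\int_K(f^n)^*\omega\wedge T^s\wedge\omega^{p-1}\Big)^{1/2}\Big(\int_{E_n}T^s\wedge\omega^p\Big)^{1/2}.$$
The sets $E_n$ are pairwise disjoint, so the second factor tends to $0$. To bound the first, choose a smooth function $\psi\geq\one_K$ which vanishes near $\supp T^{s+1}$. Since $(f^n)^*\omega=d^nT-\ddc(g\circ f^n)$, we have
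\begin{equation}\label{eq-bound}
\int\psi\,(f^n)^*\omega\wedge T^s\wedge\omega^{p-1}=-\int(g\circ f^n)\,\ddc\psi\wedge T^s\wedge\omega^{p-1}=O(1).
\end{equation}
The lemma follows.
\end{proof}

\section{Dynamics in an ordered set of currents}\label{sec-dyn}
Fix a trapping region $U$ whose attracting set $A$ has dimension $s$. If $s=k$, then $\Cc_p(\Pb^k)$ reduces to the constant function $1$ and the theorems are trivial, so assume $s<k$. The open set $f^{-1}(U)$ contains $\overline U$. We fix $W$ so small that
$$\overline W\cdot f(\overline U)\subset U\qquad\text{and}\qquad W\cdot U\subset f^{-1}(U).$$

\subsection{The order and its peaks}
Let $\Pc$ be the cone of smooth real $(s,s)$-forms $\phi$ on $\Pb^k$ such that $\ddc\phi\geq0$ on $U$.

\begin{lemma}\label{le-span}
The current $T^{s+1}$ vanishes on $f^{-1}(U)$, and every smooth real $(s,s)$-form is a difference of two elements of $\Pc$.
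\end{lemma}
\begin{proof}
Let $\chi\geq0$ be continuous with compact support in $f^{-1}(U)$. By Lemma \ref{le-cut}, a limit value of $d^{-(s+1)n}(f^n)_*(\chi\omega^{p-1})$ is a positive closed current of mass $\langle T^{s+1},\chi\omega^{p-1}\rangle$. It is supported in $\bigcap_n f^n(\overline U)=A$. As $\Cc_{p-1}(A)=\varnothing$, this mass is zero.

Let $\alpha$ be a regularization of $T^{s+1}$ in $\Pb^k\setminus\overline U$. The $\ddc$-lemma gives a smooth real form $\phi_0$ with $\ddc\phi_0=\omega^{s+1}-\alpha$. This equals $\omega^{s+1}$ on $U$, so $\phi_0\in\Pc$, and any given $\phi$ satisfies $\phi+C\phi_0\in\Pc$ for $C$ large.
\end{proof}

Put
$$\Cc:=\Cc_p(\overline U)\qquad\text{and}\qquad\Dc:=\bigcap_{n\geq0}\Lambda^n\Cc.$$
The sets $\Lambda^n\Cc$ are non-empty, compact, convex and decreasing. Hence $\Dc$ is a non-empty compact convex subset of $\Cc_p(A)$ with $\Lambda\Dc=\Dc$, and it contains all limit values of $\Lambda^nS$ for $S\in\Cc$. For $S,S'\in\Cc$ write
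$$S\preceq S'\quad\text{if}\quad\langle S,\phi\rangle\leq\langle S',\phi\rangle\ \text{ for all }\phi\in\Pc.$$
This relation should not be confused with $S\leq S'$, which means that $S'-S$ is positive. It is closed and compatible with convex combinations. It is preserved by $\Lambda$ since $f^*\Pc\subset\Pc$. By Lemma \ref{le-reg} and the choice of $W$,
\begin{equation}\label{eq-up}
PS\in\Cc_p(U)\quad\text{and}\quad S\preceq PS\qquad\text{for all }S\in\Lambda\Cc.
\end{equation}

\begin{definition}
A non-empty closed set $\Fc\subset\Dc$ is an \emph{upper face} if the conditions
$$S\in\Fc,\qquad S_1,S_2\in\Dc,\qquad0<t\leq1,\qquad S\preceq tS_1+(1-t)S_2$$
imply $S_1\in\Fc$. A current $\tau$ is a \emph{peak} if $\{\tau\}$ is an upper face.
\end{definition}

The set $\Dc$ is itself an upper face. Peaks exist by the usual argument of Krein--Milman and Bauer.

\begin{lemma}\label{le-KM}
If $\Fc$ is an upper face and $\phi\in\Pc$, then the maximum of $\langle\cdot,\phi\rangle$ on $\Fc$ is attained at a peak. In particular, $\Fc$ contains a peak.
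\end{lemma}
\begin{proof}
Let $\Fc_\phi\subset\Fc$ be the set where the maximum $a$ is attained. Suppose that $S\in\Fc_\phi$ and $S\preceq tS_1+(1-t)S_2$ as in the definition. Then $S_1\in\Fc$, and also $S_2\in\Fc$ if $t<1$. So $a\leq t\langle S_1,\phi\rangle+(1-t)a$, that is, $S_1\in\Fc_\phi$. Thus $\Fc_\phi$ is an upper face. By compactness and Zorn's lemma, it contains a minimal upper face. By what we just proved, every element of $\Pc$ is constant on this minimal face, which is therefore a point by Lemma \ref{le-span}.
\end{proof}

\subsection{Finiteness of the set of peaks}
All our convergence statements come from the next lemma.

\begin{lemma}\label{le-key}
Let $\tau$ be a peak, $\Xi$ a continuous positive $(p,p)$-form and $I\subset\Nb$ an infinite set. Suppose that for each $n\in I$ there is $R_n\in\Cc$ such that
$$\Xi\leq R_n\qquad\text{and}\qquad\tau\preceq\Lambda^nR_n.$$
Then $\Lambda^n\Xi\to\langle T^s,\Xi\rangle\,\tau$ as $n\to\infty$ in $I$.
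\end{lemma}
\begin{proof}
Put $c:=\langle T^s,\Xi\rangle$. By Lemma \ref{le-cut} we may assume $c>0$. From any subsequence of $I$ we can extract a further one along which, for every $l\geq0$,
$$\Lambda^{n-l}\Xi\to X_l\qquad\text{and}\qquad\Lambda^{n-l}(R_n-\Xi)\to Y_l.$$
These limits are positive and $X_l+Y_l\in\Cc$. By Lemma \ref{le-cut}, $X_l$ is closed and has mass $c$. Hence $c\leq1$, $X_l\in c\,\Cc$ and $Y_l\in(1-c)\Cc$. Since $X_0=\Lambda^lX_l$ and $Y_0=\Lambda^lY_l$ for all $l$, we get $X_0\in c\,\Dc$ and $Y_0\in(1-c)\Dc$. But $\tau\preceq X_0+Y_0$ and $\tau$ is a peak, so $X_0=c\tau$.
\end{proof}

\begin{proposition}\label{prop-finite}
There are finitely many peaks, and $\Lambda$ permutes them.
\end{proposition}
\begin{proof}
Let $\Xi_1,\ldots,\Xi_M$ be given by Lemma \ref{le-list}. For a peak $\tau$ and $n\geq1$, write $\tau=\Lambda^nS$ with $S\in\Dc$, and choose an index $j(\tau,n)$ such that $\Xi_{j(\tau,n)}\leq PS$. By \eqref{eq-up}, $PS\in\Cc$ and $\tau\preceq\Lambda^nPS$.

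Suppose there are $M+1$ distinct peaks. For each $n$, two of them have the same index. So there are peaks $\tau\neq\tau'$, an index $j$ and an infinite set $I$ with $j(\tau,n)=j(\tau',n)=j$ for all $n\in I$. By Lemma \ref{le-key}, $\Lambda^n\Xi_j$ converges along $I$ both to $c\tau$ and to $c\tau'$, where $c>0$ is the mass of the closed form $\Xi_j$. This is a contradiction.

If $\tau$ is a peak, then $\{S\in\Dc\mid\Lambda S=\tau\}$ is an upper face, because $\Lambda$ is affine, preserves $\preceq$ and maps $\Dc$ onto itself. This face contains a peak. So the finite set of peaks is contained in its image by $\Lambda$, and $\Lambda$ must permute it.
\end{proof}

From now on, $\tau_1,\ldots,\tau_m$ are the peaks and $n_0$ is the order of this permutation. We also set
$$\overline\tau_i:=\frac1{n_0}\sum_{l=0}^{n_0-1}\Lambda^l\tau_i.$$

\subsection{Trapping regions associated to the peaks}
Let $V_i\subset U$ be the open set of points at which some smooth form $R\in\Cc_p(U)$ with $\tau_i\preceq R$ is strictly positive. Taking $R=P\tau_i$ shows that $W\cdot\supp\tau_i\subset V_i$.

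\begin{proposition}\label{prop-trap}
If $\Lambda\tau_i=\tau_j$ then $f(\overline{V_i})\subset V_j$. In particular, $V_i$ is a trapping region for $f^{n_0}$. Moreover, every continuous positive $(p,p)$-form $\Xi$ with compact support in $V_i$ satisfies
\begin{equation}\label{eq-conv}
\lim_{n\to\infty}\Lambda^{nn_0}\Xi=\langle T^s,\Xi\rangle\,\tau_i.
\end{equation}
\end{proposition}
\begin{proof}
Let $x\in V_i$, and let $R$ be as in the definition of $V_i$ and strictly positive at $x$. Then $f(x)\in\supp\Lambda R$, so $P\Lambda R$ is strictly positive on $W\cdot\{f(x)\}$. By \eqref{eq-up}, $P\Lambda R\in\Cc_p(U)$ and $\tau_j\preceq\Lambda R\preceq P\Lambda R$. Hence $W\cdot f(V_i)\subset V_j$, which gives the first claim.

By compactness, an average $R$ of finitely many forms as in the definition of $V_i$ is strictly positive on $\supp\Xi$. After scaling $\Xi$ we have $\Xi\leq R$. Also $\tau_i=\Lambda^{nn_0}\tau_i\preceq\Lambda^{nn_0}R$ for all $n$. So \eqref{eq-conv} follows from Lemma \ref{le-key}.
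\end{proof}

\begin{proof}[Proof of Theorem \ref{th-existence}]
Fix $i$, and let $D$ be the union of the $V_j$ such that $\tau_j$ is in the $\Lambda$-orbit of $\tau_i$. It is a trapping region for $f$, contained in $U$, and $\overline\tau_i\in\Cc_p(D)$. Let $R\in\Cc_p(D)$ be continuous. By \eqref{eq-conv} and a partition of unity, $\Lambda^{nn_0}R$ converges to a convex combination $X$ of the currents in this orbit. The Ces\`aro means of $\Lambda^nR$ then converge to $n_0^{-1}\sum_{l=0}^{n_0-1}\Lambda^lX=\overline\tau_i$.
\end{proof}

\subsection{Convergence in the whole trapping region}
Let $B_i$ be the basin of $V_i$ for $f^{n_0}$, and let $B:=\bigcup_iB_i$. Then $B$ is the basin for $f$ of the trapping region $\bigcup_iV_i$. In particular, $B$ is open and $f^{-1}(B)=B$.

\begin{lemma}\label{le-basin}
Let $R\in\Cc_p(\Pb^k)$ be a continuous form with $\mu_R(B)=1$. Then $\sum_i\mu_R(B_i)=1$ and $\Lambda^{nn_0}R\to\sum_i\mu_R(B_i)\tau_i$.
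\end{lemma}
\begin{proof}
Let $O_{i,l}$ be the complement in $f^{-ln_0}(V_i)$ of the critical set of $f^{ln_0}$, and let $O_i:=\bigcup_lO_{i,l}$. As $T^s$ does not charge proper analytic sets, $\mu_R(B_i\setminus O_i)=0$. If $\Xi$ is a continuous positive form with compact support in $O_{i,l}$, then $\Lambda^{ln_0}\Xi$ is a continuous positive form with compact support in $V_i$, and it has the same pairing with $T^s$. So \eqref{eq-conv} holds for $\Xi$. By a partition of unity, it holds whenever $\Xi$ has compact support in $O_i$.

Apply this to $\Xi=\chi R$, where $\chi$ is a continuous function with compact support and $0\leq\chi\leq1$. Taking $\supp\chi\subset O_i\cap O_j$ with $i\neq j$, we get $\mu_R(O_i\cap O_j)=0$ since $\tau_i\neq\tau_j$. Hence $\sum_i\mu_R(B_i)=1$. Taking $\supp\chi\subset\bigcup_iO_i$ and using a partition of unity, we see that each limit value $X$ of $\Lambda^{nn_0}R$ satisfies
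$$X\geq\lim_{n\to\infty}\Lambda^{nn_0}(\chi R)=\sum_i\Big(\int_{B_i}\chi\,\dd\mu_R\Big)\tau_i.$$
Letting $\chi$ increase to $1$ on $\bigcup_iO_i$ gives $X\geq\sum_i\mu_R(B_i)\tau_i$. Both sides have mass $1$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-global}]
By Propositions \ref{prop-finite} and \ref{prop-trap} and Lemma \ref{le-basin}, it only remains to show that $\mu_R(B)=1$ for each continuous form $R\in\Cc_p(U)$. Put
$$\Theta:=\one_{\Pb^k\setminus B}\,T^s\qquad\text{and}\qquad Z:=\supp\Theta.$$
By Lemmas \ref{le-closed} and \ref{le-span}, $\Theta$ is closed on $f^{-1}(U)$. The smooth form $P^*\Theta$ is then closed on $U$, so it belongs to $\Pc$. By Lemma \ref{le-KM}, the function
$$S\longmapsto\langle S,P^*\Theta\rangle=\langle\Theta,PS\rangle$$
attains its maximum over $\Dc$ at a peak $\tau_i$. This maximum is $0$, because $P\tau_i$ vanishes outside $V_i\subset B$. Since $PS$ is strictly positive near $\supp S$, we conclude that
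\begin{equation}\label{eq-disjoint}
Z\cap\supp S=\varnothing\qquad\text{for all }S\in\Dc.
\end{equation}

Outside the critical set of $f$ we have $f^*\Theta=d^s\Theta$, so the non-critical points of $Z$ are mapped into $Z$. They are dense in $Z$, as $\Theta$ does not charge the critical set. Hence $f(Z)\subset Z$, and therefore $\mu_R(Z)\leq\mu_{\Lambda^nR}(Z)$ for all $n$. Let $S\in\Dc$ be a limit value of $\Lambda^nR$. Since $Z$ is closed, the continuity of $S\mapsto\mu_S$ and \eqref{eq-disjoint} give $\mu_R(Z)\leq\mu_S(Z)=0$. Finally, the restriction of $\mu_R$ to $\Pb^k\setminus B$ is $R\wedge\Theta$, which is carried by $Z$. So it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-finite}]
Let $e\in\{1,n_0\}$, and let $\tau\in\Cc_p(A)$ be attractive for $f^e$ on a trapping region $D$ of $f^e$. Let $R_0$ be a regularization of $\tau$ in $D\cap U$. By Theorem \ref{th-global}, $\Lambda^{nn_0}R_0$ converges to a convex combination of peaks. This limit is supported in $f^e(\overline D)\subset D$, so some peak $\tau_i$ is supported in $D$. A regularization $R_1$ of $\tau_i$ in $D\cap V_i$ satisfies $\Lambda^{nn_0}R_1\to\tau_i$ by \eqref{eq-conv}. The Ces\`aro means of $\Lambda^{ne}R_1$ converge to $\tau$, so
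$$\tau=\overline\tau_i\ \text{ if }e=1,\qquad\tau=\tau_i\ \text{ if }e=n_0.$$
In particular, $\Cc_p(A)$ contains at most $m$ attracting currents for $f$.

Now take $e=n_0$ and a continuous form $R\in\Cc_p(D)$. The means $S_N:=N^{-1}\sum_{n=0}^{N-1}\Lambda^{nn_0}R$ converge to $\tau=\tau_i$. As $f^{-1}(B)=B$, we have $\mu_{S_N}(B)=\mu_R(B)$ for all $N$. As $B$ is open, it follows that $\mu_R(B)\geq\mu_{\tau_i}(B)=1$. By Lemma \ref{le-basin}, the sequence $\Lambda^{nn_0}R$ converges, and its limit can only be the limit $\tau$ of its means.
\end{proof}

\section{A topological consequence and an open question}\label{sec-final}
The proofs identify the attracting currents in $\Cc_p(A)$. For $f^{n_0}$ they are the peaks, and for $f$ they are the averages of the cycles of peaks. Their number is controlled by the topology of $U$.

\begin{corollary}
The limit in Theorem \ref{th-global} depends only on the class of $R$ in $H^{2p}_c(U,\Rb)$, and $m\leq\dim H^{2s}(U,\Rb)$.
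\end{corollary}
\begin{proof}
We may assume $s<k$. The map $f^{n_0}$ has the same Green current as $f$, so by Lemma \ref{le-closed} each $\one_{B_i}T^s$ is closed on $U$. The number $c_i(R)$ is the pairing of its class with the class of $R$. If $R_j$ is a regularization of $\tau_j$ in $V_j$, then $c_j(R_j)=1$, and so $c_i(R_j)=0$ for $i\neq j$. The $m$ classes are therefore linearly independent.
\end{proof}

In the situation of \cite{Di}, $U$ retracts by deformation onto a linear subspace of dimension $s$. Then $m=n_0=1$, and we recover Dinh's convergence theorem.

Our method does not determine the limit values of $\Lambda^nS$ when $S$ is singular. It leaves open the following form of the uniqueness problem raised at the end of \cite{T1}.

\begin{question}
Is $\Dc$ always the convex hull of its peaks?
\end{question}

\begin{thebibliography}{DS3}
\bibitem[BS]{BS} E.~Bedford and J.~Smillie, Polynomial diffeomorphisms of $\mathbb C^2$. III. Ergodicity, exponents and entropy of the equilibrium measure, \emph{Math. Ann.} 294 (1992), 395--420.

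\bibitem[Da]{Da} S.~Daurat, On the size of attractors in $\Pb^k$, \emph{Math. Z.} 277 (2014), 629--650.

\bibitem[De]{De} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem[dT]{dT} H.~de Th\'elin, Sur la construction de mesures selles, \emph{Ann. Inst. Fourier} 56 (2006), 337--372.

\bibitem[Di]{Di} T.-C.~Dinh, Attracting current and equilibrium measure for attractors on $\Pb^k$, \emph{J. Geom. Anal.} 17 (2007), 227--244.

\bibitem[DS1]{DS1} T.-C.~Dinh and N.~Sibony, Geometry of currents, intersection theory and dynamics of horizontal-like maps, \emph{Ann. Inst. Fourier} 56 (2006), 423--457.

\bibitem[DS2]{DS2} T.-C.~Dinh and N.~Sibony, Super-potentials of positive closed currents, intersection theory and dynamics, \emph{Acta Math.} 203 (2009), 1--82.

\bibitem[DS3]{DS3} T.-C.~Dinh and N.~Sibony, Dynamics in several complex variables: endomorphisms of projective spaces and polynomial-like mappings, in \emph{Holomorphic Dynamical Systems}, Lecture Notes in Math. 1998, Springer, 2010, 165--294.

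\bibitem[Du]{Du} R.~Dujardin, Fatou directions along the Julia set for endomorphisms of $\mathbb{CP}^k$, \emph{J. Math. Pures Appl.} 98 (2012), 591--615.

\bibitem[FW]{FW} J.~E.~Forn{\ae}ss and B.~Weickert, Attractors in $\Pb^2$, in \emph{Several Complex Variables (Berkeley, 1995--1996)}, MSRI Publ. 37, 1999, 297--307.

\bibitem[T1]{T1} J.~Taflin, Attracting currents and equilibrium measures for quasi-attractors of $\Pb^k$, \emph{Invent. Math.} 213 (2018), 83--137. Numbering refers to arXiv:1609.00605, September 2016.

\bibitem[T2]{T2} J.~Taflin, On chain recurrence classes of endomorphisms of $\Pb^k$, arXiv:2105.05524.
\end{thebibliography}
\end{document}
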